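\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\L{\mathcal L}
\def\B{\mathcal B}
\def\G{\mathcal G}
\def\e{\varepsilon}
\def\OPT{\mathrm{OPT}}
\def\val{\mathrm{val}}
\def\cqfd{\quad\diamondsuit}
\def\pf{\smallskip\noindent{\bf Proof.} }

\title{\bf How firm must a large cap be? An approximation scheme for online selection under laminar constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online selection of independent random payoffs under a laminar family of firm capacity constraints, the benchmark being the best online strategy. We show that all the caps above a threshold $K(\e)$, which depends on $\e$ alone, can be imposed in expectation only, with a relative effect $O(\e)$ on the optimal value. Up to this error the value is a concave function of the large caps, as the premium of a swing option is of its global constraints.

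We deduce an efficient polynomial-time approximation scheme for laminar matroid Bayesian online selection, for every depth and every arrival order. Earlier schemes required a bounded depth or a special order.
\end{abstract}

\section{Introduction}

In many allocation problems, offers arrive one at a time and must be accepted or declined on the spot, subject to nested limits: so many units per product, per range of products, and overall. When the offers are independent with known distributions, this is the {\em laminar matroid Bayesian online selection} problem. Kleinberg and Weinberg~\cite{KW} gave, for every matroid, a strategy which earns half of what a prophet would earn, and this ratio cannot be improved.

The best {\em online} strategy is a more natural benchmark for an algorithm. It is given by a dynamic program with exponentially many states, so the question is how well it can be approximated in polynomial time. The answer depends on the constraints. Some constant factor is PSPACE-hard to achieve for bipartite matchings~\cite{PPSW} and for graphic matroids~\cite{DP}. For laminar matroids, Anari, Niazadeh, Saberi and Shameli~\cite{ANSS} obtained a polynomial-time approximation scheme (PTAS) when the family has constant depth, and another one for a special family modelling production constraints. DeHaan and Pashkovich~\cite{DP} obtained a PTAS for any depth when the offers arrive in ``left-to-right'' order. These works leave the general laminar case open. To our knowledge, no ratio better than the $1/2$ of~\cite{KW} was known for it.

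This paper settles that case. We give a PTAS for every laminar family and every known arrival order. The scheme is moreover {\em efficient}: its running time is $f(\e)$ times a fixed polynomial in the input size, whereas the degree of the polynomial depends on $\e$ in the earlier schemes. The function $f$ is very large, and we make no claim of practicality.

\paragraph{The selection problem with firm caps}
At the dates $e\in E=\{1,\ldots,n\}$ one observes independent payoffs $V_e\ge0$, with known and finitely supported distributions. A family $\L$ of subsets of $E$, called {\em bins}, is given. It is {\em laminar}: two bins are either nested or disjoint. Each bin $B$ has an integer {\em cap} $k_B$. After seeing $V_e$, one chooses a purchase $q_e\in\{0,1\}$. The value of the problem is
\begin{equation}\label{opt}
\OPT=\sup\Big\{\E\sum_{e\in E}q_eV_e\ :\ q\text{ adapted},\ \sum_{e\in B}q_e\le k_B\text{ a.s. for every }B\in\L\Big\}.
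\end{equation}
Bins need not be intervals of time, so the dates of different bins may be interleaved in any way.

With a single bin, (\ref{opt}) is a swing contract with a firm upper constraint. Bardou, Bouthemy and Pag\`es~\cite{BBP} analyse such contracts by regarding the premium as a function of the constraints. This function is concave because controls can be mixed. They show that the concavity inequality is an equality on each tile of a triangulation, and deduce that for integer constraints nothing is lost by using all-or-nothing purchases. Hence nothing is gained by randomizing the constraint or by buying fractions, whatever the payoff process.

For nested caps, we prove an approximate analogue of this concavity. We allow the large caps to be mixed, which gives a concave relaxation, and we prove that mixing gains almost nothing. The central step is to turn a convexity inequality into an equality. Here the inequality compares the volume bought in a bin with the volumes bought in its parts. Its defects at successive scales have a bounded sum, so it is almost an equality at a typical scale. At such a scale the firm caps split into shares, one for each part, and the parts can be run independently. An all-or-nothing rounding then lets us shrink each part by a fraction, which creates the room needed to restore all the caps.

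The relaxation is the linear programming hierarchy of~\cite{ANSS}, with a threshold that does not depend on the depth. The analyses in~\cite{ANSS,DP} rest on the concentration of the volume bought in a large bin, obtained from a gap between scales or from the special order. In general the caps may occupy all scales, and we do not assume that the optimal volumes are concentrated. Looking for a good scale by averaging is a familiar device, used in the shifting technique~\cite{Baker} and in correlation rounding~\cite{RT}. A geometric separation of the caps also appears in~\cite{DP}. Our reduction of the state space is a form of colour coding~\cite{AYZ}.

\medskip
Section~\ref{norm} normalizes the family of bins and Section~\ref{model} defines the relaxation. Section~\ref{first} collects the properties that we need. In Section~\ref{mainsec} we prove that the relaxation is almost tight (Theorem~\ref{main}). In Section~\ref{comp} we derive the approximation scheme (Theorem~\ref{eptas}).

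\bigskip\noindent{\sc Notations.} $\bullet$ For a vector $x$ indexed by dates and $B\subseteq E$, we write $x(B)=\sum_{e\in B}x_e$.

$\bullet$ We write $x^+=\max(x,0)$. We use several times that $(x-a)^+\le x^2/(4a)$ for $a>0$.

\section{Normalized laminar families}\label{norm}

Dates lying in a bin of cap $0$ can be removed. We add the bin $E$ with cap $n$ and all the singletons with cap $1$, keeping the smaller cap when a set is listed twice. We then delete every bin which is strictly contained in a bin of smaller or equal cap. This changes neither (\ref{opt}) nor the relaxation defined below. The resulting family is called {\em normalized}. It has fewer than $2n$ bins and satisfies:

\smallskip
-- $E$ is a bin, and $k_A<k_B$ whenever $A\subsetneq B$ are bins;

-- every date lies in a bin of cap $1$, called a {\em leaf}.

\smallskip\noindent
A bin which is not a leaf is partitioned by its {\em children}, that is, its maximal proper sub-bins. For a real $g\ge1$, let $\B(g)$ be the set of maximal bins among those of cap at most $g$. This is a partition of $E$, whose members we call {\em blocks}. A bin of cap at most $g$ lies inside a block, and a bin of larger cap is a union of blocks.

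\section{An abstract model with relaxed caps}\label{model}

We use the following terminology.

\smallskip
-- A {\em control} is a sequence $q_e=f_e(V_1,\ldots,V_e,\omega)\in\{0,1\}$, where the {\em seed} $\omega$ is independent of the payoffs. Its value is $\val(q)=\E\sum_eq_eV_e$.

\smallskip
-- A control is {\em admissible} if $q(B)\le k_B$ a.s. for every bin $B$.

\smallskip
-- For an integer $K\ge1$, a control is {\em $K$-admissible} if
\[
q(B)\le k_B\ \text{ a.s. when }k_B\le K,\qquad \E\,q(B)\le k_B\ \text{ when }k_B>K.
\]
The supremum of $\val(q)$ over the $K$-admissible controls is denoted by $R_K$. It is attained (Proposition~\ref{lp}).

\medskip
Two questions will be answered.

\smallskip\noindent$\bullet$ Is $R_K$ close to $\OPT$ for a threshold $K$ which does not depend on the instance?

\smallskip\noindent$\bullet$ Can a nearly optimal $K$-admissible control be computed, and made admissible, in polynomial time?

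\section{First properties}\label{first}

\subsection{Basic properties}

\noindent{\bf P1.} {\em One has $\OPT\le R_K$. Let $k^0,k^1$ be two vectors of caps such that, for each bin, either $k^0_B=k^1_B$ or both exceed $K$. If $\lambda\in[0,1]$ and $k^\lambda=(1-\lambda)k^0+\lambda k^1$ is integral, then}
\[
R_K(k^\lambda)\ge(1-\lambda)R_K(k^0)+\lambda R_K(k^1).
\]
\pf Admissible controls are $K$-admissible. For the second claim, toss a coin at the start to choose between a control for $k^0$ and a control for $k^1$.$\cqfd$

\medskip
The next property resembles the all-or-nothing principle of~\cite{BBP}. The formula is that of systematic sampling~\cite{Madow}; see~\cite{NSW,CCG} for online rounding under a single cap.

\medskip\noindent{\bf P2.} {\em Let $C\subseteq E$ and let $(a_e)_{e\in C}$ be adapted and $[0,1]$-valued. Let $U$ be uniform on $[0,1)$ and independent of $(a,V)$, and set
\[
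q_e=\Big\lfloor U+\sum_{e'\in C,\,e'\le e}a_{e'}\Big\rfloor-\Big\lfloor U+\sum_{e'\in C,\,e'<e}a_{e'}\Big\rfloor .
\]
Then $q_e\in\{0,1\}$, $q_e=0$ when $a_e=0$, and $\E(q_e\,|\,a,V)=a_e$. Given $(a,V)$, the error $q(C)-a(C)$ is centred and has variance at most $a(C)$.}

\pf For real $x$, the variable $\lfloor x+U\rfloor$ takes the values $\lfloor x\rfloor$ and $\lfloor x\rfloor+1$ and has mean $x$. Its variance is at most the fractional part of $x$. Finally $q(C)=\lfloor a(C)+U\rfloor$.$\cqfd$

\medskip
Given a control $q$ and a partition $\B$ of $E$, define the {\em decoupled control} $\widetilde q$ as follows. Each $C\in\B$ draws its own seed and its own independent copies of the payoffs at the dates outside $C$. It runs $q$ on these copies and on the true payoffs of $C$. For $e\in C$, $\widetilde q_e$ is the decision of this run at date $e$. The next property is immediate from the independence of the payoffs.

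\medskip\noindent{\bf P3.} {\em The sequence $\widetilde q$ is a control. The families $(\widetilde q_e,V_e)_{e\in C}$, $C\in\B$, are independent, and each has the law of $(q_e,V_e)_{e\in C}$. In particular $\val(\widetilde q)=\val(q)$.}

\medskip
We now come to the convexity inequality. Fix a control $q$. For $C\subseteq E$ set
\[
\mu_C=\E\,q(C),\qquad Y_C=\frac{q(C)}{\mu_C},\qquad \psi(C)=\mu_C\,\E\frac1{1+Y_C}\in[0,\mu_C].
\]
If $\mu_C=0$ we put $\psi(C)=0$, and such sets are omitted from the sums below.

\medskip\noindent{\bf P4.} {\em Let a bin $B$ be partitioned into sets $C$. The defect $\Delta=\sum_C\psi(C)-\psi(B)$ is nonnegative. Suppose moreover that $q(B)\le k_B$ a.s. and $\mu_B\ge\eta k_B$, and let $0<\e,\eta\le1$. Then}
\begin{equation}\label{share}
\sum_C\E\Big(q(C)-(1+\e)\frac{\mu_C}{\mu_B}k_B\Big)^+\le\frac{12}{\e\eta^2}\,\Delta .
\end{equation}
\pf For $y,z\ge0$,
\[
D(y,z):=\frac1{1+y}-\frac1{1+z}+\frac{y-z}{(1+z)^2}=\frac{(y-z)^2}{(1+y)(1+z)^2}.
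\]
Since $\sum_C\mu_C(Y_C-Y_B)=0$, we get $\Delta=\sum_C\mu_C\,\E D(Y_C,Y_B)\ge0$.

Under the additional assumptions, $\sigma=k_B/\mu_B$ lies in $[1,1/\eta]$ and $Y_B\le\sigma$. If $z\le\sigma$ and $y\ge(1+\e)\sigma$, then
\[
\frac{y-z}{1+y}\ge\frac{y-\sigma}{1+y}\ge\frac{\e\sigma}{1+(1+\e)\sigma}\ge\frac\e3
\qquad\text{and}\qquad(1+z)^2\le\frac4{\eta^2}.
\]
Hence $D(y,z)\ge\frac{\e\eta^2}{12}\,(y-(1+\e)\sigma)^+$ for all $y\ge0$ and $z\le\sigma$. Take $y=Y_C$ and $z=Y_B$, multiply by $\mu_C$, take expectations and sum.$\cqfd$

\medskip
Thus a small defect means that each part almost respects its proportional share of the cap.

\subsection{Ranks and prices}

Property {\bf P4} controls volumes, while the payoffs may have very different sizes. To convert volumes into values we attach a price to each bin. For $\theta\ge0$, define the {\em rank} of a bin recursively:
\[
r_\theta(B)=\begin{cases}\min\big(1,\sum_{e\in B}\P(V_e>\theta)\big)&\text{if $B$ is a leaf},\\[2pt]
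\min\big(k_B,\sum_{C\text{ child of }B}r_\theta(C)\big)&\text{otherwise.}\end{cases}
\]
As a function of $\theta$ it is nonincreasing, right-continuous and eventually zero. By induction on the tree of bins,
\begin{equation}\label{cover}
r_\theta(B)=\min_{\mathcal A}\Big(\sum_{A\in\mathcal A}k_A+\sum_{e\in B\setminus\bigcup\mathcal A}\P(V_e>\theta)\Big),
\end{equation}
where $\mathcal A$ runs over the families of disjoint bins contained in $B$. Set $\bar R=\int_0^\infty r_\theta(E)\,d\theta$.

We need one result from the literature, the ex-ante prophet inequality of Lee and Singla~\cite{LS}. It states that for any matroid, any independent nonnegative payoffs, any fixed arrival order and any point $x$ of the matroid polytope, some online strategy selects an independent set of expected value at least
\[
\frac12\sum_e\int_0^\infty\min\big(x_e,\P(V_e>\theta)\big)\,d\theta .
\]
For our constraints the matroid polytope is $\mathcal X=\{x\ge0:\ x(B)\le k_B\text{ for all }B\in\L\}$.

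\medskip\noindent{\bf P5.} {\em One has $\bar R\le2\,\OPT$.}

\pf The vector $(\P(V_e>\theta))_e$ takes finitely many values, and it increases as $\theta$ decreases. Go through these values in increasing order, starting from $x=0$. At each of them, increase $x$ to a maximal point $x^\theta$ of $\mathcal X$ lying below this vector.

By maximality, each date either satisfies $x^\theta_e=\P(V_e>\theta)$ or lies in a bin with $x^\theta(A)=k_A$. Taking for $\mathcal A$ the maximal bins of the latter kind in (\ref{cover}) gives $x^\theta(E)\ge r_\theta(E)$. The final point $x$ satisfies $\min(x_e,\P(V_e>\theta))\ge x_e^\theta$ for all $e$ and $\theta$. Apply the ex-ante prophet inequality to it.$\cqfd$

\medskip
Fix $\delta\in(0,1)$. Call a bin $A$ {\em $\theta$-loaded} if $r_\theta(A)>\delta k_A$, and let $\mathcal M_\theta$ be the set of maximal $\theta$-loaded bins. The {\em price} of a bin $B$ is
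\[
p_B=\min\{\theta\ge0:\ \text{no bin }A\supseteq B\text{ is $\theta$-loaded}\}.
\]
So $p_B>\theta$ if and only if $B$ is contained in a member of $\mathcal M_\theta$. Also $p_C\ge p_B$ when $C\subseteq B$.

\medskip\noindent{\bf P6.} {\em For every $\theta\ge0$ and every family $\G$ of disjoint bins,}
\begin{equation}\label{budget}
\sum_{A\in\mathcal M_\theta}k_A\le\frac{r_\theta(E)}\delta,\qquad\qquad\sum_{B\in\G}r_{\max(\theta,p_B)}(B)\le r_\theta(E).
\end{equation}
\pf If a bin other than a leaf is not $\theta$-loaded, its rank is less than its cap, so it equals the sum of the ranks of its children. This applies to every bin strictly containing a member of $\mathcal M_\theta$. Hence $\sum_{A\in\mathcal M_\theta}r_\theta(A)\le r_\theta(E)$, and the first inequality follows.

For a bin $B$ other than a leaf, put $\theta'=\max(\theta,p_B)$. Since $B$ is not $\theta'$-loaded,
\[
r_{\theta'}(B)=\sum_{C\text{ child of }B}r_{\theta'}(C)\ge\sum_{C\text{ child of }B}r_{\max(\theta,p_C)}(C).
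\]
Iterating from $B=E$ gives the second inequality.$\cqfd$

\section{Almost concave value function with all-or-nothing controls}\label{mainsec}

\subsection{The main result}

\begin{Thm}\label{main}
For every $\e\in(0,1/30)$ there is an integer $K=\exp\big(O(\e^{-10}\log^4(1/\e))\big)$ such that, for every instance of~(\ref{opt}),
\[
(1-30\e)\,R_K\le\OPT\le R_K .
\]
More precisely, from any $K$-admissible control $q$ one can build an admissible control of value at least $(1-5\e)\val(q)-25\e\,\OPT$.
\end{Thm}

The proof is given in Section~\ref{proof}. Two small examples first show what it has to overcome.

\subsection{The case of two or three blocks}

\noindent{\em The exact principle fails.} Let $n=6$. Give cap $1$ to the bins $\{1,4\}$, $\{2,5\}$, $\{3,6\}$ and cap $2$ to $E$. Let $V_1=V_2=V_3=3/2$, and let $V_4,V_5,V_6$ equal $1/p$ with probability $p$ and $0$ otherwise. A control which buys at none, one or two of the first three dates earns at most $3$, $7/2$ or $3$ respectively. A fractional strategy may buy $1/2$ at each of these dates, and $1/2$ at the first later date with a nonzero payoff. Its value tends to $15/4$ as $p\to0$. So small caps must be kept firm and treated exactly.

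\medskip\noindent{\em Decoupling may or may not be harmless.} Let a bin $B$ of even cap $k$ have two children $C_1,C_2$ of cap $k-1$.

Suppose first that $q$ tosses a fair coin and buys $k-1$ units in the child that the coin designates. After decoupling, both children are filled with probability $1/4$. The expected excess over the cap is $(k-2)/4$, which is not small compared with $k$. Here the defect in {\bf P4} is $(k-1)/6$.

Suppose instead that the coin decides between buying nothing and buying $k/2$ units in each child. The volume $q(B)$ is far from concentrated, but the decoupled control never exceeds $k$. Here $Y_{C_1}=Y_{C_2}$ and the defect is zero.

The first situation may occur at any prescribed scale. The point of the proof is that it cannot occur at most scales.

\subsection{Proof of Theorem~\ref{main}}\label{proof}

Set
\[
g_i=\e^{-4}(1+\e)^i\quad(i\ge0),\qquad m=\Big\lceil\frac{4\log(1/\e)}{\log(1+\e)}\Big\rceil,\qquad\eta=\frac{\e^2}m,
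\]
\[
J=\lceil12m^3\e^{-7}\rceil,\qquad K=\lceil g_{mJ}\rceil,\qquad\delta=\frac\e4,\qquad t=1-5\e .
\]
The integer $K$ has the announced size. We record that
\begin{equation}\label{geom}
\sum_{i\ge1}\frac1{g_{i-1}}\le2\e^3,\qquad\qquad\sum_{l\ge m}(1+\e)^{-l}\le2\e^3 .
\end{equation}
For $i\ge1$, let
\[
\G_i=\{B\in\B(g_i):\ k_B>g_{i-1}\}
\]
be the set of {\em guarded bins of level $i$}. The bins of a given level are disjoint. Every bin whose cap lies in $(g_{i-1},g_i]$ is contained in a member of $\G_i$.

Fix a $K$-admissible control $q$, and let $\mu$ and $\psi$ refer to it. Note that $\mu_B\le k_B$ for every bin.

\medskip\noindent{\em Step 1: The new control.} It is defined by four operations.

\smallskip
-- {\em Scale.} Draw $s$ uniformly from $\{0,m,2m,\ldots,(J-1)m\}$.

\smallskip
-- {\em Decoupling.} Let $\widetilde q$ be the control $q$ decoupled along $\B(g_s)$.

\smallskip
-- {\em Shrinking.} In each block of $\B(g_s)$, apply {\bf P2} to the fractional purchases $t\,\widetilde q_e$, with independent uniform variables. Call the result $q'$. A date with $q'_e=1$ is a {\em proposal}.

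\smallskip
-- {\em Guards.} A proposal $e$ visits, in increasing order, the guarded bins of level $i>s$ which contain it. At $B\in\G_i$ it is called {\em high} if $V_e>p_B$ and {\em low} otherwise. The bin $B$ admits the first $h_i=\lfloor\e g_{i-1}\rfloor$ high proposals and the first $\ell_i=\lfloor(1-\e)g_{i-1}\rfloor$ low proposals which reach it, and rejects the others. A rejected proposal goes no further, but remains counted in the bins which have admitted it. A proposal which is never rejected is purchased.

\smallskip
All decisions are taken online. By {\bf P3}, and since $g_s\le K$, the proposals respect all the caps not exceeding $g_s$. For $i>s$, a bin of $\G_i$ admits at most $h_i+\ell_i\le g_{i-1}$ proposals, which enforces all the caps in $(g_{i-1},g_i]$. Two facts follow. The new control is admissible, and
\begin{equation}\label{reach}
\text{the proposals which reach a bin of $\G_i$ respect all the caps not exceeding $g_{i-1}$.}
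\end{equation}
By {\bf P2} and {\bf P3}, $\val(q')=t\,\val(q)$. It remains to bound the value of the rejected proposals.

\medskip\noindent{\em Step 2: The overflow of the decoupled control.} For $B\in\G_i$ and $s<i$, set
\[
O_B(s)=\E\Big(\big(\widetilde q(B)-(1+\e)k_B\big)^+\,\Big|\,s\Big).
\]

\begin{Lemma}\label{over}
For every bin $A$,
\[
\E\sum_{i>s}\ \sum_{B\in\G_i,\,B\subseteq A}O_B(s)\le2\e^2\mu_A .
\]
\end{Lemma}

\pf Fix $s$, a level $i>s$ and $B\in\G_i$. By {\bf P3}, $\widetilde q(B)$ is the sum of the independent variables $\widetilde q(C)$, where $C$ runs over the blocks of $\B(g_s)$ inside $B$. Each $\widetilde q(C)$ has the law of $q(C)$ and is at most $g_s<k_B$. At each level, the numbers $\mu_B$ with $B\subseteq A$ add up to at most $\mu_A$. We distinguish three cases.

\medskip\noindent\fbox{$i>s+m$:} The variable $\widetilde q(B)$ has mean $\mu_B\le k_B$ and variance at most $g_s\mu_B$. Hence
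\[
O_B(s)\le\frac{g_s\mu_B}{4\e k_B}\le\frac{\mu_B}{4\e}\,(1+\e)^{-(i-1-s)} .
\]
By (\ref{geom}), these bins contribute at most $\e^2\mu_A/2$ in total.

\medskip\noindent\fbox{$i\le s+m$ and $\mu_B<\eta k_B$:} For numbers $a_C\in[0,1]$, Bonferroni's inequality gives
\[
0\le\prod_C(1-a_C)\le1-\sum_Ca_C+\sum_{\{C,C'\}}a_Ca_{C'},
\]
the last sum being over unordered pairs of distinct blocks. So $(\sum_Ca_C-1)^+$ is at most that sum. Taking $a_C=\widetilde q(C)/k_B$ and using independence, we get
\[
O_B(s)\le\frac{\mu_B^2}{2k_B}\le\frac{\eta\mu_B}2 .
\]
There are $m$ such levels, so these bins contribute at most $m\eta\mu_A/2=\e^2\mu_A/2$.

\medskip\noindent\fbox{$i\le s+m$ and $\mu_B\ge\eta k_B$:} Here $k_B\le g_{s+m}\le K$, so $q(B)\le k_B$ a.s. and (\ref{share}) applies. The shares $k_B\mu_C/\mu_B$ add up to $k_B$, and the positive part is subadditive. Since $\widetilde q(C)$ and $q(C)$ have the same law,
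\begin{equation}\label{heavy}
O_B(s)\le\frac{12}{\e\eta^2}\Big(\sum_C\psi(C)-\psi(B)\Big).
\end{equation}
For $l\ge0$, partition $A$ into its maximal sub-bins of cap at most $g_l$, allowing $A$ itself. Let $\Psi_l$ be the sum of $\psi$ over this partition. The partitions become coarser as $l$ grows, so {\bf P4} gives
\[
\mu_A\ge\Psi_0\ge\Psi_1\ge\cdots\ge0 .
\]
A bin $B\in\G_i$ contained in $A$ belongs to the partition of index $i$. Its blocks $C$ are the members of the partition of index $s$ that it contains. As all defects are nonnegative, the defects in (\ref{heavy}) at level $i$ add up to at most $\Psi_s-\Psi_i\le\Psi_s-\Psi_{s+m}$.

Now average over $s$. The differences $\Psi_s-\Psi_{s+m}$ telescope, so their mean is at most $\mu_A/J$. The $m$ levels therefore contribute on average at most
\[
\frac{12}{\e\eta^2}\cdot\frac{m\,\mu_A}J=\frac{12m^3}{\e^5J}\,\mu_A\le\e^2\mu_A .
\]
Adding the three cases proves the lemma.$\cqfd$

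\medskip\noindent{\em Step 3: Low proposals.} Let $L_B$ be the expected number of low proposals rejected at $B$, the expectation including the choice of $s$. It is zero if $B$ is not guarded.

Let $B\in\G_i$ and $s<i$. The number of low rejections at $B$ is at most $(q'(B)-\ell_i)^+$. Since $g_{i-1}\ge k_B/(1+\e)$ and $\e k_B\ge1$, we have $\ell_i\ge(1-3\e)k_B$. Also $t(1+\e)\le1-4\e$. With $\xi=q'(B)-t\,\widetilde q(B)$, this yields
\[
(q'(B)-\ell_i)^+\le\big(\widetilde q(B)-(1+\e)k_B\big)^++(\xi-\e k_B)^+ .
\]
Given $s$, $\widetilde q$ and the payoffs, $\xi$ is a sum over the blocks of the independent centred errors of {\bf P2}. So $\E(\xi^2\,|\,s)\le\mu_B$, and the last term has conditional mean at most $\mu_B/(4\e g_{i-1})$. Lemma~\ref{over} and (\ref{geom}) now give, for every bin $A$,
\[
\sum_{B\subseteq A}L_B\le2\e^2\mu_A+\frac{\e^2}2\mu_A\le3\e^2k_A .
\]
A low proposal rejected at $B$ is worth at most $p_B$. By the first inequality of (\ref{budget}), the expected value of all the low rejections is therefore at most
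\begin{equation}\label{low}
\sum_Bp_BL_B=\int_0^\infty\sum_{A\in\mathcal M_\theta}\ \sum_{B\subseteq A}L_B\,d\theta\le\frac{3\e^2}\delta\,\bar R=12\e\bar R .
\end{equation}

\medskip\noindent{\em Step 4: High proposals.} Fix $s$ and $B\in\G_i$ with $i>s$, and write $p=p_B$. For $\theta\ge p$, choose a family $\mathcal A_\theta$ attaining the minimum in (\ref{cover}), and put
\[
N_\theta=\sum_{A\in\mathcal A_\theta}k_A+\sum_{e\in B\setminus\bigcup\mathcal A_\theta}\mathbf 1_{\{V_e>\theta\}} .
\]
Then $\E N_\theta=r_\theta(B)\le\delta k_B$. In particular the bins of $\mathcal A_\theta$ have caps at most $\delta k_B\le g_{i-1}$. By (\ref{reach}), at most $N_\theta$ proposals with payoff above $\theta$ reach $B$. Note that $N_\theta$ depends on the payoffs only, and not on the control.

A high proposal can be rejected at $B$ only on the event $H=\{N_p>\e g_{i-1}\}$. The variable $N_p$ is a constant plus a sum of independent indicators, so its mean and variance are at most $\e k_B/4$. Since $g_{i-1}\ge0.9\,k_B$ and $\e k_B\ge10$, we have $\e g_{i-1}-1-\E N_p\ge\e k_B/2$. Chebyshev's inequality gives
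\[
\beta:=\P(N_p>\e g_{i-1}-1)\le\frac1{\e k_B}\le\frac1{\e g_{i-1}} .
\]
Each date contributes at most one indicator to $N_p$. By independence, $\P(H\,|\,V_e)\le\beta$ for every $e$, and also $\P(H)\le\beta$. Expanding $N_\theta$ term by term, we obtain
\[
\E(N_\theta\mathbf 1_H)\le\beta\,r_\theta(B)\qquad(\theta\ge p).
\]
The payoff of a high proposal equals $\int_0^\infty\mathbf 1_{\{V_e>\max(\theta,p)\}}\,d\theta$. The expected value of the high rejections at $B$ is thus at most
\[
\frac1{\e g_{i-1}}\int_0^\infty r_{\max(\theta,p_B)}(B)\,d\theta .
\]
Sum over $B\in\G_i$ using the second inequality of (\ref{budget}), then over $i$ using (\ref{geom}). The expected value of all the high rejections is at most
\begin{equation}\label{high}
\sum_{i\ge1}\frac{\bar R}{\e g_{i-1}}\le2\e^2\bar R .
\end{equation}

\medskip\noindent{\em Step 5: Conclusion.} By (\ref{low}), (\ref{high}) and {\bf P5}, the new control has value at least
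\[
t\,\val(q)-(12\e+2\e^2)\bar R\ge(1-5\e)\val(q)-25\e\,\OPT .
\]
If $\val(q)=R_K$, this is at least $(1-30\e)R_K$, because $\OPT\le R_K$.$\cqfd$

\bigskip\noindent{\sc Application.} Combining Theorem~\ref{main} with {\bf P1} gives the counterpart, for nested caps and all-or-nothing purchases, of the concavity of the swing premium.

\begin{Cor}
Let $\e$ and $K$ be as in Theorem~\ref{main}, and let $k^0,k^1,k^\lambda$ be as in {\bf P1}. Then
\[
\OPT(k^\lambda)\ge(1-30\e)\big((1-\lambda)\OPT(k^0)+\lambda\,\OPT(k^1)\big).
\]
\end{Cor}

\section{Computing a nearly optimal control}\label{comp}

We now assume that the payoffs and their probabilities are rational and listed explicitly. Let $N$ be the bit size of the input.

\subsection{The linear program}

The {\em state} of a block $T\in\B(K)$ is the vector of the numbers of purchases made so far in the bins contained in $T$. Let $\mathcal S_T$ be the set of states produced by the subsets of $T$ which respect the caps of these bins. A purchase at date $e\in T$ changes the state $S$ into a vector that we denote by $S+\mathbf 1_e$.

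For $e\in T$, $S\in\mathcal S_T$ and $v$ in the support of $V_e$, introduce variables $z_e(S)$ and $y_e(S,v)$. The first stands for the probability of state $S$ just before $e$. The second stands for the probability that, in addition, $V_e=v$ and a purchase is made. Following~\cite{ANSS}, maximize $\sum_{e,S,v}v\,y_e(S,v)$ under the following constraints.

\smallskip
-- $0\le y_e(S,v)\le z_e(S)\,\P(V_e=v)$, and $y_e(S,v)=0$ if $S+\mathbf 1_e$ breaks a cap.

-- At the first date of $T$, $z_e$ is the unit mass at the zero state. If $e'$ follows $e$ in $T$, then
\[
z_{e'}(S)=z_e(S)-\sum_vy_e(S,v)+\sum_vy_e(S-\mathbf 1_e,v),
\]
where terms indexed outside $\mathcal S_T$ are zero.

-- $\sum_{e\in B}\sum_{S,v}y_e(S,v)\le k_B$ for every bin with $k_B>K$.

\begin{Pro}\label{lp}
This program has value $R_K$, and an optimal solution defines a $K$-admissible control of value $R_K$.
\end{Pro}

\pf The probabilities associated with a $K$-admissible control satisfy the constraints, because $V_e$ is independent of the state just before $e$. Conversely, given a feasible solution, purchase at date $e$, in state $S$ and with payoff $v$, with probability $y_e(S,v)/(z_e(S)\P(V_e=v))$. By induction on the dates, this control has the prescribed probabilities.$\cqfd$

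\medskip
A block has cap at most $K$, so $|\mathcal S_T|\le(n+1)^K$. Theorem~\ref{main} and Proposition~\ref{lp} therefore already give a PTAS. We now remove $K$ from the exponent of $n$.

\subsection{Merging bins}

Let $M=\lceil K/\e\rceil$ and let $\chi:\L\to\{1,\ldots,M\}$ be a colouring of the bins. A bin $B$ contained in $T\in\B(K)$ is reached by a chain $T=B_0\supsetneq B_1\supsetneq\cdots\supsetneq B_l=B$ of successive children, with $l<K$. Its {\em word} is
\[
\big(T;\,(k_{B_1},\chi(B_1)),\ldots,(k_{B_l},\chi(B_l))\big).
\]
Bins with the same word have the same cap. Replace them by their union, with that cap, and keep the bins of cap larger than $K$ unchanged. Two such unions are nested if one word is a prefix of the other, and disjoint otherwise. So the new family is laminar. Let $\L_\chi$ be its normalization. The partition $\B(K)$ is the same for $\L$ and $\L_\chi$.

\begin{Lemma}\label{merge}
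$(a)$ A control which is admissible for $\L_\chi$ is admissible for $\L$.

\noindent$(b)$ For $\L_\chi$, each block $T\in\B(K)$ has at most $(KM+2)^{K^2}$ states.

\noindent$(c)$ If $\chi$ is random and $\P(\chi(B)=\chi(B'))\le1/M$ whenever $B\ne B'$, then
\[
\E\,\OPT(\L_\chi)\ge(1-\e)\OPT(\L).
\]
\end{Lemma}

\pf $(a)$ Each original bin is contained in a new bin whose cap is not larger.

$(b)$ At most $(KM+1)^K$ words begin with $T$. The state is determined by the words of the leaves in which the purchases were made, and there are at most $K$ purchases.

$(c)$ Let $q$ be admissible for $\L$ and independent of $\chi$. Two purchases in the same block $T$ lie in different leaves, so their chains of bins differ at some first index. Say that the two purchases {\em clash} if their bins at that index have the same colour. Cancel each purchase which clashes with an earlier purchase of $q$. For fixed $\chi$, this defines a control.

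Two remaining purchases which lie in the same merged bin lie in the same original bin of that word, since otherwise they would clash. So the new control is admissible for $\L_\chi$. Given $q$ and the payoffs, a purchase is cancelled with probability at most $K/M\le\e$.$\cqfd$

\paragraph{Complexity and error bound}

\begin{Thm}\label{eptas}
Let $\e\in(0,1/31)$ be rational. A deterministic algorithm computes, in time $f(\e)N^{O(1)}$, a number $\widehat P$ and the description of an admissible randomized control $\widehat q$ such that
\[
(1-31\e)\,\OPT\le\widehat P\le\val(\widehat q)\le\OPT .
\]
The control runs online in expected time $f(\e)N^{O(1)}$. The exponent of $N$ is an absolute constant, and $f(\e)=\exp\exp(\e^{-O(1)})$ when $1/\e$ is an integer.
\end{Thm}

\pf Decreasing $\e$ if necessary, we may assume that $1/\e$ is an integer. Number the bins by distinct integers smaller than a prime $\pi\le4n$. Consider the colourings
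\[
x\mapsto1+\big(((ax+b)\bmod\pi)\bmod M\big),\qquad1\le a<\pi,\quad0\le b<\pi .
\]
By~\cite{CW}, a uniformly chosen member of this family satisfies the assumption of Lemma~\ref{merge}$(c)$. For each of these $O(n^2)$ colourings, compute $R_K(\L_\chi)$ by Proposition~\ref{lp}. By Lemma~\ref{merge}$(b)$, each linear program has size $f(\e)N^{O(1)}$. Keep the colouring with the largest value. By {\bf P1} and Lemma~\ref{merge}$(c)$, it satisfies $R_K(\L_\chi)\ge(1-\e)\OPT$.

Apply the construction of Section~\ref{proof} to $\L_\chi$ and to the control given by its linear program. The result $\widehat q$ is admissible for $\L$ by Lemma~\ref{merge}$(a)$. Its value is at least
\[
\widehat P:=(1-30\e)R_K(\L_\chi)\ge(1-31\e)\OPT .
\]

It remains to check the cost of the construction. Each price $p_B$ is either $0$ or a possible payoff, so the prices are found by evaluating the ranks at these points. Only $O(\e^{-1}\log n)$ levels contain a guarded bin. Decoupling simulates at most $n$ runs of the control, each on $n$ dates. In {\bf P2} the uniform variable may be taken uniform on the multiples of $\e$ in $[0,1)$, since $t$ is such a multiple. All the random choices thus have rational probabilities, and can be sampled exactly in the stated expected time.$\cqfd$

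\medskip\noindent{\bf Remark.} Unless $\mathrm{PSPACE}$ has polynomial-time algorithms, such a scheme cannot exist for all matroids, by the hardness result of~\cite{DP} for graphic matroids. We do not know whether the laminar problem admits a scheme which is also polynomial in $1/\e$.

\begin{thebibliography}{99}\small
\bibitem{AYZ} N. Alon, R. Yuster, U. Zwick. Color-coding. {\em J. ACM} 42 (1995), 844--856.
\bibitem{ANSS} N. Anari, R. Niazadeh, A. Saberi, A. Shameli. Nearly optimal pricing algorithms for production constrained and laminar Bayesian selection. {\em Proc. ACM Conference on Economics and Computation}, 2019.
\bibitem{Baker} B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. {\em J. ACM} 41 (1994), 153--180.
\bibitem{BBP} O. Bardou, S. Bouthemy, G. Pag\`es. When are Swing options bang-bang and how to use it? arXiv preprint, 2007.
\bibitem{CW} J. L. Carter, M. N. Wegman. Universal classes of hash functions. {\em J. Comput. System Sci.} 18 (1979), 143--154.
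\bibitem{CCG} S. Cetin, Y. Chen, D. A. Goldberg. Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458.
\bibitem{DP} I. DeHaan, K. Pashkovich. Matroid Bayesian online selection. {\em Proc. Symposium on Algorithmic Game Theory}, 2024.
\bibitem{KW} R. Kleinberg, S. M. Weinberg. Matroid prophet inequalities. {\em Proc. ACM Symposium on Theory of Computing}, 2012.
\bibitem{LS} E. Lee, S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. {\em Proc. European Symposium on Algorithms}, 2018.
\bibitem{Madow} W. G. Madow. On the theory of systematic sampling, II. {\em Ann. Math. Statist.} 20 (1949), 333--354.
\bibitem{NSW} J. Naor, A. Srinivasan, D. Wajc. Online dependent rounding schemes for bipartite matchings, with applications. {\em Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2025.
\bibitem{PPSW} C. Papadimitriou, T. Pollner, A. Saberi, D. Wajc. Online stochastic max-weight bipartite matching: beyond prophet inequalities. {\em Proc. ACM Conference on Economics and Computation}, 2021.
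\bibitem{RT} P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. {\em Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2012.
\end{thebibliography}

\end{document}
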